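\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\HG{H}
\DeclareMathOperator\Res{R}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\cores{cor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rational connectedness of dihedral extensions]{On rational connectedness of dihedral extensions of number fields}
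\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can any two $D_{2^s}$-Galois extensions of a number field $K$ be joined by a chain of extensions of $K(t)$? The main theorem of a paper of Krashen and Neftin asserts that they can. We give a short proof, using one isogeny of tori and one norm equation in place of flasque resolutions. The proof shows more: a single extension of $K(t)$ passes through any finite number of given $D_{2^s}$-Galois extensions of $K$.
\end{abstract}
\maketitle

\section{Introduction}
For a finite group $G$, the $G$-Galois extensions of a field $K$ (\'etale algebras allowed) are classified by $\HG^1(K,G)$. Call two classes \emph{directly $R$-equivalent} if they are the specializations at $t=0$ and $t=1$ of one class in $\HG^1(K(t),G)$ unramified at these points. The equivalence relation this generates is \emph{$R$-equivalence}, and $\HG^1(K,G)$ is \emph{$R$-trivial} if all its elements are $R$-equivalent.

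When $G$ has a generic extension over an infinite field $K$, any finitely many classes lie in one family over $K(t)$, by Saltman's lifting theory \cite{Sal}. For the dihedral group $D_{2^s}$ of order $2^{s+1}$, Black \cite{Black} constructed generic extensions for $s=2,3$ over every field of characteristic $\neq2$, and for larger $s$ under conditions on the field. We know of no generic extension over $\Q$ for $s\geq4$. Krashen and Neftin \cite[Thm.~1.3]{KN} state that $\HG^1(K,D_{2^s})$ is nevertheless $R$-trivial for every number field $K$. We prove this in a stronger form:

\begin{theorem}\label{thm:main}
Let $K$ be a number field and $s\geq2$. Given distinct $t_1,\ldots,t_r\in K$ and classes $\beta_1,\ldots,\beta_r\in\HG^1(K,D_{2^s})$, there is a class in $\HG^1(K(t),D_{2^s})$ which, for every $i$, is unramified at $t_i$ and specializes there to $\beta_i$. In particular, $\HG^1(K,D_{2^s})$ is $R$-trivial.
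\end{theorem}

This also answers the Beckmann--Black problem \cite{Beck,Black} for these groups over number fields. It is listed as open for $s\geq 4$ in \cite[\S1]{KN}.

\begin{cor}\label{cor:BB}
Every Galois field extension of a number field $K$ with group $D_{2^s}$, $s\geq 2$, is a specialization of a $K$-regular Galois extension of $K(t)$ with the same group.
\end{cor}

Our approach is as follows. Let $E=K(\cos(2\pi/2^s))$, a cyclic extension of $K$, and let $\tau$ generate its Galois group. Up to parameters that deform freely, a dihedral extension is described by a pair $(c,e)\in K^\times\times E^\times$ such that $\tau(e)/e$ is a norm from $E[\sqrt c]$ (Proposition \ref{prop:sequence}). The difficulty is to move $c$ and $e$ without losing this relation. To $e$ we attach an \'etale algebra $B_e$, defined by extracting a square root of $\tau(e)/e$. The relation holds whenever
\begin{equation}\label{equ:norm}
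c=u^2N_{B_e/K}(z),\qquad u\in K^\times,\quad z\in B_e^\times,
\end{equation}
and here $e,u,z$ are unconstrained. Over a number field every pair can be brought to this form (Proposition \ref{prop:norm}). The theorem follows by interpolating $e$, $u$ and $z$.

Several ideas are borrowed. The passage to twisted cyclic groups, the plan of varying the twist, the map $x\mapsto\tau(x)/x^m$ of \S\ref{sec:isogeny}, and the condition on $\tau(e)/e$ all appear in \cite[\S\S3--4]{KN}, which in turn extends work of Martinais--Schneps \cite{MS} on cyclic extensions. Lemma \ref{lem:global} is a variant of the Hasse norm theorem modulo squares, proved by Leep--Wadsworth \cite{LW} for multiquadratic extensions. Controlling one auxiliary prime by reciprocity is a classical device, cf.\ \cite[Ch.~III, Thm.~4]{SerreCA}.

No result of \cite{KN}, \cite{MS} or \cite{LW} is used. The argument in \cite{KN} goes through the theory of $R$-equivalence on tori \cite{CTS}, a theorem of Endo--Miyata, an explicit flasque resolution and its cohomology, and Brauer groups of noncyclic extensions and of conics. Formula \eqref{equ:norm} lets us omit all of these, and our arithmetic input is the standard class field theory listed in \S\ref{sec:cft}. It also replaces the last step of that argument, which appears to overlook ramification at infinity, see Remark \ref{rem:infinity}.

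\section{Preliminaries}
\subsection{Setup}\label{sec:setup}
Fix a number field $K$ with algebraic closure $\overline K\subset\mathbb C$ and absolute Galois group $\Gamma_K$. Put $n=2^s\geq4$, $\vartheta=2\pi/n$, $E=K(\cos\vartheta)$ and $d=[E:K]$.

The field $\Q(\cos\vartheta)$ contains $\sin\vartheta$ and is unramified at the odd primes. Its Galois group is the cyclic group of residues $k\equiv1\pmod 4$ modulo $n$, where $k$ sends $\cos\vartheta,\sin\vartheta$ to $\cos k\vartheta,\sin k\vartheta$. Hence $d$ divides $n/4$, and $\Gal(E/K)$ has a generator $\tau$ with
\begin{equation}\label{equ:tau}
\tau(\cos\vartheta)=\cos m\vartheta,\qquad\tau(\sin\vartheta)=\sin m\vartheta,\qquad m:=1+n/d.
\end{equation}
Since $m\equiv1\pmod4$, the exact power of $2$ dividing $m^d-1$ is $(m-1)d=n$.

Let $\cO$ be the semilocal ring of the affine line over $K$ at $t_1,\ldots,t_r$. By the Chinese remainder theorem, for every finite $\cO$-algebra $C$ the specialization map
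\begin{equation}\label{equ:crt}
C^\times\longrightarrow\prod_{i=1}^r\bigl(C/(t-t_i)C\bigr)^\times
\end{equation}
is surjective. Indeed, any lift of a tuple of units is a unit, as every maximal ideal of $C$ contains some $t-t_i$.

Throughout, $\Lambda$ denotes either $K$ or $\cO$, and cohomology is \'etale. Put $E_\Lambda=E\otimes_K\Lambda$, with $\tau$ acting on the first factor. For $c\in\Lambda^\times$, put
$$M_c=E_\Lambda[j]\ \text{ with } j^2=c,\qquad \cN_c=N_{M_c/E_\Lambda}(M_c^\times),$$
and extend $\tau$ to $M_c$ by $\tau(j)=j$. These rings are semilocal, so their Picard groups vanish. As over a field, it follows that the quaternion class $(c,f)\in\Br(E_\Lambda)$ of $f\in E_\Lambda^\times$ is zero if and only if $f\in\cN_c$.

\subsection{Twisting}\label{sec:twist}
Write $D_n=\Z/n\rtimes\{\pm1\}$. For $c\in\Lambda^\times$, let $\chi$ be the quadratic character of $\Lambda[\sqrt{-c}]/\Lambda$, and let $A_c$ be $\Z/n$ with the fundamental group of $\Lambda$ acting through $\chi$. A function $\xi$ with values in $A_c$ is a cocycle exactly when $g\mapsto(\xi(g),\chi(g))$ is a homomorphism to $D_n$. This gives maps
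$$\HG^1(\Lambda,A_c)\longrightarrow\HG^1(\Lambda,D_n)$$
which commute with specialization. Every class in $\HG^1(K,D_n)$ lies in the image for some $c\in K^\times$.

\subsection{Class field theory}\label{sec:cft}
We use the following facts, see \cite{Neu} and \cite[Ch.~XIV]{SerreLF}, together with Chebotarev's theorem.

\smallskip\noindent\emph{Hilbert symbols.} Over a local field $F$ of characteristic $0$, the Hilbert symbol is a nondegenerate pairing on $F^\times/F^{\times2}$. For $F'/F$ finite, $b\in F^\times$ and $z\in F'^\times$, one has $(b,z)_{F'}=(b,N_{F'/F}z)_F$. In odd residue characteristic, two units pair trivially, and a unit that pairs trivially with a uniformizer is a square. Over a number field the product of the local symbols is $1$, and $b$ is a norm from the algebra obtained by adjoining $\sqrt c$ if and only if all local symbols of $c,b$ are $1$.

\smallskip\noindent\emph{Dirichlet's theorem.} Let $\Sigma$ be a finite set of places of $E$ containing the archimedean ones, and let $b_w\in E_w^\times$ for $w\in\Sigma$. Then there are $e\in E^\times$ and a prime $\fq\notin\Sigma$, lying over a prime of $K$ that splits completely in $E$, such that $e\in b_wE_w^{\times2}$ for $w\in\Sigma$, $e$ is a uniformizer at $\fq$, and $e$ is a unit at all other primes outside $\Sigma$.

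This is the theorem on primes in ray classes \cite[VII.13.2]{Neu}. Let $U$ be the group of id\`eles that are squares on $\Sigma$ and units elsewhere. The class of $(b_w^{-1})_{w\in\Sigma}$ modulo $E^\times U$ contains a local uniformizer at $\fq$ for a set of primes $\fq$ of positive density, while the primes of $E$ that are not split over $K$ have density zero.

\smallskip\noindent\emph{Poitou--Tate duality} \cite[Thm.~8.6.7]{NSW}. For a finite $\Gamma_K$-module $I$, let $\Sha^i(K,I)$ be the group of classes in $\HG^i(K,I)$ that vanish at every place. Then $\Sha^2(K,I)$ is dual to $\Sha^1(K,\operatorname{Hom}(I,\overline K^\times))$.

\section{Torsors for twisted cyclic groups}
In this section we describe $\HG^1(\Lambda,A_c)$ and give a way to produce its elements. No arithmetic is needed yet.

\subsection{An isogeny}\label{sec:isogeny}
\begin{prop}\label{prop:sequence}
For $c\in\Lambda^\times$ there is an exact sequence, compatible with specialization,
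$$M_c^\times\xrightarrow{\ \delta\ }\HG^1(\Lambda,A_c)\xrightarrow{\ \eps\ }\{e\in E_\Lambda^\times\mid\tau(e)/e\in\cN_c\}/\cN_c\longrightarrow1.$$
\end{prop}
\begin{proof}
Let $T$ be the kernel of the norm $\Res_{M_c/\Lambda}\mG_m\to\Res_{E_\Lambda/\Lambda}\mG_m$, where $\Res$ denotes Weil restriction. By Hilbert's Theorem 90, $\HG^1(\Lambda,T)=E_\Lambda^\times/\cN_c$, and the map $M_c^\times\to T(\Lambda)$, $x\mapsto x/\bar x$, is onto. Here $\bar x$ is the conjugate of $x$ under $j\mapsto-j$. Consider
$$\phi:T\to T,\qquad\phi(x)=\tau(x)/x^m.$$
\'Etale locally, $T$ is $\mG_m^d$ and $\tau$ permutes the factors cyclically. Thus $\phi$ is an isogeny whose kernel is geometrically cyclic of order $m^d-1$, and the $2$-part of this kernel has order $n$.

To identify the $2$-part, take the point
$$\rho=\cos\vartheta+\frac{j}{\sqrt{-c}}\,\sin\vartheta\ \in\ T(\Lambda[\sqrt{-c}]).$$
As $(j/\sqrt{-c})^2=-1$, de Moivre's formula and \eqref{equ:tau} show that $\rho^{n/2}=-1$ and $\tau(\rho)=\rho^m$. Changing the sign of $\sqrt{-c}$ inverts $\rho$. Hence $k\mapsto\rho^k$ identifies $A_c$ with the $2$-part, and $\ker\phi=A_c\times A'$ with $A'$ of odd order. We obtain the exact sequence
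$$T(\Lambda)\longrightarrow\HG^1(\Lambda,A_c)\times\HG^1(\Lambda,A')\longrightarrow E_\Lambda^\times/\cN_c\xrightarrow{\ \phi\ }E_\Lambda^\times/\cN_c.$$
The group $E_\Lambda^\times/\cN_c$ is killed by $2$. So $\HG^1(\Lambda,A')$ maps trivially to it, and, $m$ being odd, the last arrow is $e\mapsto\tau(e)/e$. Projecting away the factor $\HG^1(\Lambda,A')$ gives the assertion.
\end{proof}

\subsection{The algebra of square roots}\label{sec:roots}
Let $e\in E_\Lambda^\times$ and $f=\tau(e)/e$. Define $\Spec B_e$ to be the fiber over $f$ of the squaring map on $\Res_{E_\Lambda/\Lambda}\mG_m$. Its points in a $\Lambda$-algebra $C$ are the solutions $y\in E\otimes_KC$ of $y^2=f$. Thus $B_e$ is a finite \'etale $\Lambda$-algebra of degree $2^d$, and its formation commutes with specialization.

\begin{lemma}\label{lem:norm}
If $c=u^2N_{B_e/\Lambda}(z)$ with $u\in\Lambda^\times$ and $z\in B_e^\times$, then $\tau(e)/e\in\cN_c$.
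\end{lemma}
\begin{proof}
By construction $f$ is a square in $E\otimes_KB_e$. The projection formula for this \'etale $E_\Lambda$-algebra gives $(c,f)=\cores(z,f)=0$ in $\Br(E_\Lambda)$.
\end{proof}

For $\Lambda=K$, put $f_i=\tau^i(f)$ for $i\in\Z/d$. The isomorphism $E\otimes_K\overline K\cong\overline K^d$ given by $x\otimes\lambda\mapsto(\tau^i(x)\lambda)_i$ identifies the geometric points of $\Spec B_e$ with
$$\Phi=\{(y_i)_{i\in\Z/d}\in\overline K^d\mid y_i^2=f_i\text{ for all }i\}.$$
An element $g\in\Gamma_K$ with $g|_E=\tau^k$ acts on $\Phi$ by
\begin{equation}\label{equ:action}
(gy)_{i+k}=g(y_i).
\end{equation}

\section{Dihedral extensions}
Theorem \ref{thm:main} rests on the following partial converse to Lemma \ref{lem:norm} over $K$.

\begin{prop}\label{prop:norm}
Let $c\in K^\times$ and $e_0\in E^\times$ satisfy $\tau(e_0)/e_0\in\cN_c$. Then there is $e\in e_0\cN_c$ such that $c\in K^{\times2}N_{B_e/K}(B_e^\times)$.
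\end{prop}

We first prove a local and a global lemma. Fix $e\in E^\times$ and keep the notation of \S\ref{sec:roots}. For a place $v$ of $K$, let $H_v\leq K_v^\times$ be generated by the squares and the norms from $(B_e\otimes_KK_v)^\times$.

\begin{lemma}\label{lem:local}
Let $w$ be a place of $E$ over $v$, and let $k$ be the number of places of $E$ over $v$. If $f_i$ is a square in $E_w$ for $0\leq i\leq k-2$, then $H_v=K_v^\times$.
\end{lemma}
\begin{proof}
Let $\Gamma_v\leq\Gamma_K$ be the decomposition group of an extension of $w$ to $\overline K$. Its image in $\Gal(E/K)$ is $\langle\tau^k\rangle$, of order $l=d/k$. We claim that every $g\in\Gamma_v$ with $g|_E=\tau^k$ fixes a point of $\Phi$.

Since $g^l$ acts trivially on $E_w$, it fixes $\sqrt{f_i}$ for $0\leq i\leq k-2$. It multiplies $\sqrt e$ and $g(\sqrt e)$ by the same sign, so it fixes $g(\sqrt e)/\sqrt e$, which is a square root of $\tau^k(e)/e=f_0\cdots f_{k-1}$. Hence it fixes $\sqrt{f_{k-1}}$ as well. We may therefore define $y\in\Phi$ by
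$$y_{i+kp}=g^p\bigl(\sqrt{f_i}\bigr),\qquad0\leq i<k,\quad p\in\Z/l,$$
and $gy=y$ by \eqref{equ:action}. This proves the claim. These elements $g$ form a coset that generates $\Gamma_v$, so $\Gamma_v$ is generated by its stabilizers of points of $\Phi$.

Now let $b\in K_v^\times$ be orthogonal to $H_v$ under the Hilbert symbol. For each field factor $F$ of $B_e\otimes_K K_v$ and each $z\in F^\times$ we have $(b,z)_F=(b,N_{F/K_v}z)_{K_v}=1$, so $b$ is a square in $F$. Thus all the stabilizers fix $\sqrt b$, and $b\in K_v^{\times2}$. Nondegeneracy gives $H_v=K_v^\times$.
\end{proof}

\begin{lemma}\label{lem:global}
Suppose that $\tau^i(e)$, $i\in\Z/d$, are independent in $E^\times/E^{\times2}$. If $c\in K^\times$ lies in $H_v$ for every $v$, then $c\in K^{\times2}N_{B_e/K}(B_e^\times)$.
\end{lemma}
\begin{proof}
Let $P$ be the module of functions $\Phi\to\F_2$, and let $I$ be the kernel of the summation map $P\to\F_2$. By Shapiro's lemma and Kummer theory there is an exact sequence
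$$B_e^\times/B_e^{\times2}\xrightarrow{\ N\ }K^\times/K^{\times2}\longrightarrow\HG^2(K,I),$$
and likewise over each $K_v$. So $c$ maps into $\Sha^2(K,I)$. The dual of $I$ is the module $J=P/\F_2$ of functions modulo constants, and by Poitou--Tate duality it suffices to show that $\Sha^1(K,J)=0$.

Let $L=E(\sqrt{f_0},\ldots,\sqrt{f_{d-1}})$, $\Delta=\Gal(L/K)$ and $V=\Gal(L/E)$. The action on $\Phi$ factors through $\Delta$. By the independence assumption $V\cong\F_2^{d-1}$. It acts freely on $\Phi$ by sign changes, so $P$ is a free $\F_2[V]$-module of rank $2$. This gives exact sequences
\begin{gather}
0\to\F_2\to P^V\to J^V\to\HG^1(V,\F_2)\to0,\label{equ:inv}\\
0\to\HG^1(V,J)\to\HG^2(V,\F_2).\label{equ:H2}
\end{gather}

Let $\xi\in\Sha^1(K,J)$. By Chebotarev's theorem, the homomorphism $\xi|_{\Gamma_L}$ is zero, so $\xi$ comes from $\HG^1(\Delta,J)$. By the same theorem and the injectivity of inflation, $\xi$ vanishes on every cyclic subgroup of $\Delta$. The image of $\xi|_V$ under \eqref{equ:H2} is then an extension of $V$ by $\F_2$ that splits over every cyclic subgroup. Such an extension has exponent $2$, so it is an $\F_2$-vector space and splits. Hence $\xi|_V=0$, and $\xi$ comes from $\HG^1(\Delta/V,J^V)$.

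Finally, let $\ell_i\in J$ be the class of the indicator function of $\{y\in\Phi\mid y_i=\sqrt{f_i}\}$. It does not depend on the choice of the root. The $\ell_i$ are linearly independent, being the coordinate functions on $\Phi\cong\F_2^d$ modulo constants. By \eqref{equ:action} they are fixed by $V$ and permuted simply transitively by $\Delta/V=\langle\tau\rangle$. Since $\dim J^V=1+(d-1)=d$ by \eqref{equ:inv}, they form a basis of $J^V$. Thus $J^V\cong\F_2[\Delta/V]$ and $\HG^1(\Delta/V,J^V)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Let $S$ be a finite set of places of $K$, containing those over $2$ and $\infty$, such that $c$ and $e_0$ are units at all places of $E$ not over $S$. For each $v\in S$ choose a place $w$ of $E$ over $v$, and let $k$ be the number of places over $v$. The embeddings $E\to E_w$, $x\mapsto\tau^i(x)$, for $0\leq i<k$, induce these $k$ distinct places. By Dirichlet's theorem there is therefore $e\in E^\times$ with
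\begin{equation}\label{equ:choice}
\tau^i(e)\in e_0E_w^{\times2}\qquad(v\in S,\ 0\leq i<k),
\end{equation}
which, away from $S$, is a unit except at one prime $\fq$, where it is a uniformizer. Moreover, $\fq$ lies over a prime $q\notin S$ that splits completely in $E$.

We check that $e\in e_0\cN_c$. For $v\in S$ and $0\leq i<k$, \eqref{equ:choice} and the hypothesis on $e_0$ give
$$(c,\tau^ie)_{E_w}=(c,e_0)_{E_w}=(c,\tau^ie_0)_{E_w}.$$
So the Hilbert symbol of $c$ and $e/e_0$ is trivial at every place over $S$. At the other places, except for $\fq$, it is trivial because both entries are units. By the product formula it is trivial at $\fq$ too. Hence $e/e_0\in\cN_c$. Since $e/e_0$ is a uniformizer at $\fq$, we also see that $c$ is a square in $E_\fq=K_q$.

The valuations at the $d$ primes over $q$ show that the $\tau^i(e)$ are independent modulo squares. By Lemma \ref{lem:global}, it remains to check that $c\in H_v$ for all $v$. For $v\in S$ this follows from \eqref{equ:choice} and Lemma \ref{lem:local}, as $f_i=\tau^{i+1}(e)/\tau^i(e)$. For $v=q$ it holds because $c$ is a square. Any other $v$ is odd and unramified in $E$, and the $f_i$ are units over $v$. Then $B_e$ is unramified at $v$, so the unit $c$ is a local norm.
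\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \S\ref{sec:twist}, each $\beta_i$ is the image of a class $\xi_i\in\HG^1(K,A_{c_i})$ with $c_i\in K^\times$. By Proposition \ref{prop:norm}, the coset $\eps(\xi_i)$ has a representative $e_i\in E^\times$ such that
$$c_i=u_i^2N_{B_{e_i}/K}(z_i),\qquad u_i\in K^\times,\quad z_i\in B_{e_i}^\times.$$
Using \eqref{equ:crt}, choose $u\in\cO^\times$, $e\in E_\cO^\times$, and then $z\in B_e^\times$, specializing at each $t_i$ to $u_i$, $e_i$ and $z_i$. Define
$$c=u^2N_{B_e/\cO}(z)\in\cO^\times,$$
so that $c(t_i)=c_i$. By Lemma \ref{lem:norm} we have $\tau(e)/e\in\cN_c$. Proposition \ref{prop:sequence} over $\cO$ then gives $\xi\in\HG^1(\cO,A_c)$ with $\eps(\xi)=e\,\cN_c$.

The classes $\xi_i$ and $\xi(t_i)$ have the same image under $\eps$, so $\xi_i-\xi(t_i)=\delta(x_i)$ for some $x_i\in M_{c_i}^\times$. Lift the $x_i$ to one $x\in M_c^\times$ by \eqref{equ:crt}. Then $\xi+\delta(x)$ specializes to $\xi_i$ at every $t_i$, and its image in $\HG^1(\cO,D_n)$ is the required class. The case $r=2$, $t_1=0$, $t_2=1$ gives $R$-triviality.
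\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BB}]
Apply the theorem to the given extension and the trivial class. The resulting torsor over $\cO$ has a connected fiber, so it is connected, and hence integral. It is smooth at a $K$-rational point in the other fiber, so its function field is regular over $K$.
\end{proof}

\begin{remark}\label{rem:infinity}
The proof in \cite[\S4]{KN} (arXiv version of February 2025) ends with a different family. There $d\geq2$, the field $E'\supset E$ is cyclic of degree $2d$ over $K$, and $q(t)$ is a linear factor of a quadratic polynomial $p(t)\in K[t]$. The argument needs the quaternion algebra $(E'(t)/E(t),q(t))$ to split over $E(t,\sqrt{-p(t)})$. However, this algebra has residue $E'/E$ at $t=\infty$. The places over $\infty$ are unramified, with residue field $E(\sqrt\lambda)$, where $\lambda\in K$ is the leading coefficient of $-p$. Since $E'/K$ is cyclic of degree at least $4$, we have $E(\sqrt\lambda)\neq E'$, and the residue survives. So that step does not seem to hold as written. The proof above is independent of it.
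\end{remark}

\section{An example}
Take $K=\Q$ and $n=8$, so that $E=\Q(\sqrt2)$ and $d=2$. Put $\nu=N_{E/\Q}(e)$. The four square roots of $\tau(e)/e$ in $E\otimes\overline\Q$ are $\pm\tau(e)\otimes\nu^{-1/2}$ and $\pm\sqrt2\,\tau(e)\otimes(2\nu)^{-1/2}$. Hence $B_e\cong\Q[\sqrt\nu]\times\Q[\sqrt{2\nu}]$, and after absorbing $u$, formula \eqref{equ:norm} reads
$$c=(x_1^2-\nu y_1^2)(x_2^2-2\nu y_2^2).$$
To connect given $D_8$-extensions of $\Q$, one interpolates $e,x_1,y_1,x_2,y_2$ by polynomials in $t$. The quadratic extension $\Q(t,\sqrt{-c})$ then lies in a $D_8$-Galois extension of $\Q(t)$, which $\delta$ adjusts to have the prescribed fibers.

\end{document}
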